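\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}\newcommand{\cM}{\mathcal M}\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}\newcommand{\cE}{\mathcal E}\newcommand{\m}{\mathfrak m}
\newcommand{\Sb}{\overline{\mathcal S}}\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\an}{\mathrm{an}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\hol}{hol}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{introtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
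\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Schottky uniformization in families over $\Z$]{Schottky uniformization in families and the extended Schottky space over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\ge2$, Poineau and Turchetti constructed a Berkovich space $\cS_g$ over $\Z$ and a relative curve $\cC_g\to\cS_g$ whose fibers are the curves uniformized by Schottky groups of rank~$g$. We prove that this curve is universal for families. Every proper smooth curve of genus $g$ over an analytic space over $\Z$, equipped with an $F_g$-covering with geometrically connected fibers, is a pull-back of $\cC_g$ in a unique way. The base need not be reduced and the curve is not assumed to be projective. We also solve this moduli problem for stable curves, which gives a smooth partial compactification of $\cS_g$, \'etale over the moduli stack of stable curves. Finally, we show that $\Out(F_g)$ acts properly on both spaces and that the quotients are analytic spaces over $\Z$. For $\cS_g$, this was conjectured by Poineau and Turchetti.
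\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Koebe proved that every compact Riemann surface is the quotient of an open subset of the Riemann sphere by a Schottky group. Some sixty years later, Mumford \cite{Mum} found that the same construction makes sense over a complete non-archimedean field, where it produces the curves with split totally degenerate reduction. In either setting, the groups of rank $g\ge2$, equipped with a basis and taken up to conjugation, form an analytic space of dimension $3g-3$ (see \cite{Bers} and \cite{Ger}).

Poineau and Turchetti \cite{PT} merged the two theories by means of Berkovich spaces over~$\Z$. They showed that the marked Schottky groups over all complete valued fields form an open subset $\cS_g$ of $\A^{3g-3,\an}_\Z$, that the free group $F_g$ acts on an open subset $\Omega_g$ of $\PP^1_{\cS_g}$, and that the quotient $\cC_g$ is a proper smooth curve over $\cS_g$. They call it the universal Mumford curve. The universality they establish concerns single curves: each curve with a Schottky uniformization occurs as a fiber. This does not say whether a \emph{family} can be uniformized, for instance a family of Riemann surfaces degenerating to a Mumford curve. Nor does it relate the analytic structure of $\cS_g$ to the algebraic moduli of curves.

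\medbreak

We first prove that $\cC_g$ is universal for families. A \emph{marking} of a relative curve $X\to T$ of genus $g$ is a principal $F_g$-bundle $Y$ on the topological space $X$ whose geometric fibers over $T$ are connected. This definition involves neither the projective line nor the reduction type, and it is the same at all places.

\begin{introtheorem}[Theorem~\ref{thm:fine}]\label{i:fine}
Let $T$ be an analytic space over $\Z$, let $X\to T$ be a proper smooth curve of genus $g\ge2$, and let $Y$ be a marking of $X$. There exist a unique morphism $T\to\cS_g$ and a unique $F_g$-equivariant $T$-isomorphism
\[Y\simeq\Omega_g\times_{\cS_g}T.\]
In particular $X\simeq\cC_g\times_{\cS_g}T$, and $\cS_g$ is a fine moduli space of marked curves.
\end{introtheorem}

There is no hypothesis on $T$, and $X$ is not assumed to be algebraic. As a consequence, a Schottky uniformization of one fiber of a proper smooth curve always extends to a neighborhood (Corollary~\ref{cor:spread}).

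The notion of marking also applies to nodal curves. It provides a partial compactification of $\cS_g$, whose possible existence is mentioned in the introduction of \cite{PT}.

\begin{introtheorem}[Theorems~\ref{thm:extended}, \ref{thm:fine} and~\ref{thm:proper}]\label{i:ext}
Marked stable curves of genus $g$ have a fine moduli space $\Sb_g$. It is a Hausdorff analytic space, smooth of relative dimension $3g-3$ over $\Z$, and $\cS_g$ is the complement in it of a relative normal crossings divisor. There are a $\Z$-scheme $N$, \'etale over the stack $\Mb_g$, and an \'etale morphism $\Sb_g\to N^\an$ along which the universal curve is pulled back. In particular, $\cC_g\to\cS_g$ is projective.
\end{introtheorem}

The group $\Out(F_g)$ acts by changing the marking. In \cite{PT}, the action is shown to be proper on the archimedean and on the non-archimedean part of $\cS_g$ separately, and the quotient of each fiber over $\cM(\Z)$ is given an analytic structure. The global statements are conjectured in \cite[Remark~5.3.9]{PT}. We prove them, boundary included.

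\begin{introtheorem}[Theorem~\ref{thm:proper} and Corollary~\ref{cor:quotient}]\label{i:out}
The action of $\Out(F_g)$ on $\Sb_g$, and hence on $\cS_g$, is proper. The quotients $\Out(F_g)\backslash\Sb_g$ and $\Out(F_g)\backslash\cS_g$ are normal Hausdorff analytic spaces over $\Z$.
\end{introtheorem}

Let us compare these results with earlier work. Over $\C$, the extended Schottky space and its modular interpretation are due to Gerritzen and Herrlich \cite{GH}; see \cite{RSVW} for a recent account that allows labeled points. Over a fixed non-archimedean field, families of Mumford curves were studied by L\"utkebohmert \cite{Lut}, and Herrlich \cite{Her} constructed a rigid analytic extended Schottky space. Ulirsch \cite{Uli} marks a non-archimedean stable curve by its topological fundamental group, and on totally degenerate curves our notion is the same as his. Over $\Z$, Ichikawa \cite{Ich00,Ich20} constructed a universal Mumford curve in formal geometry, near the curves with only rational components. Dang and Mehmeti \cite{DaM} used $\cS_g$ to study degenerating families of Schottky groups. Our contribution is to start from the curves rather than from the groups, over an arbitrary analytic base over~$\Z$.

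The difficulty lies at the non-archimedean points of $T$. Their neighborhoods may contain complex points as well as $p$-adic points for almost all $p$, so that neither quasiconformal maps nor formal models apply. We cut the fiber along points of type~3, extend the pieces to the family, and correct the coordinates by a contraction argument until all transition maps are M\"obius transformations. The estimates are uniform across the places because $\max(|2|,1)$ is close to~$1$ near a non-archimedean point, an observation already used in \cite[\S2.4]{PT}. This step is in the spirit of the completeness theorem of Kodaira and Spencer \cite{KS}. We then compare analytic and algebraic families through the holonomy of these coordinates, following the idea of Hejhal's theorem \cite{Hej} on complex projective structures.

\medbreak

Section~\ref{s:berk} collects the facts we need on Berkovich spaces over $\Z$. Section~\ref{s:marked} introduces marked curves and studies them over a field. Section~\ref{s:unif} uniformizes a family of stable curves near a non-archimedean fiber. The moduli problems are solved in Section~\ref{s:moduli}, and the action of $\Out(F_g)$ is treated in Section~\ref{s:out}. We assume $g\ge2$ throughout.

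\section{Berkovich spaces over $\Z$}\label{s:berk}

\subsection{Recollections}

Analytic spaces are taken over $\Z$, in the sense of \cite{LP}, unless a field is specified. For a point $t$, we write $(\cO_t,\m_t)$ for the local ring, $\kappa(t)$ for its residue field and $\cH(t)$ for the completion of $\kappa(t)$. A \emph{geometric point} $\bar t$ above $t$ is an isometric embedding of $\cH(t)$ into a complete algebraically closed valued field $K$. When working near a point, we shrink the base without notice. We use the following facts.

\begin{enumerate}[label=(B\arabic*)]
\item (\cite{Poi13}, \cite[Chapters 4 and 5]{LP}.) Morphisms to $\A^{n,\an}_\Z$ correspond to $n$-tuples of functions. Fiber products and analytifications exist. The structure sheaf is coherent. The rings $\cO_t$ are noetherian and henselian, and they are regular on affine spaces. The valued fields $\kappa(t)$ are henselian. Direct image by a finite morphism is exact and preserves coherence. If $P\in\cO(T)[S]$ is monic, then $\{P=0\}\subset\A^1_T$ is finite over $T$, with algebra $\cO_T[S]/(P)$.

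\item (\cite{Berger}.) Let $X\to T$ be a morphism sending $x$ to $t$. The map $\cO_x/\m_t\cO_x\to\cO_{X_t,x}$ is flat, hence injective. A $T$-morphism between smooth $T$-spaces is \'etale at a point if its restriction to the fibers is. An \'etale morphism is locally of the form $\{P=0\}\to T$ with $P$ monic and separable, and it is a local isomorphism where the residue extension is trivial. Analytification preserves \'etale and smooth morphisms.

\item On an open subset $U$ of $\A^{n,\an}_\Z$, locally uniform limits of analytic functions are analytic. A function on a relative annulus over $U$ has a Laurent expansion with coefficients in $\cO(U)$. Indeed, a compact rational domain is a closed analytic subset of a closed polydisc. By Theorem~B for polydiscs \cite[Chapter 8]{LP}, any function defined near it extends to the polydisc, where it is a convergent power series \cite[\S3.2]{Poi10}. It is therefore a uniform limit of rational functions on the whole domain, and these can be taken to be Laurent polynomials in the case of a relative annulus.

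\item (\cite[\S3.4]{Poi10}.) If $x\in X$ lies above an archimedean point $a\in\cM(\Z)$, then $\cO_{X,x}\to\cO_{X_a,x}$ is an isomorphism. Hence a germ of morphism $X_a\to X'_a$ along a compact set extends uniquely to a germ of morphism $X\to X'$.
\end{enumerate}

Three consequences of (B2) will be used often. An \'etale morphism that is injective on geometric points is an open immersion. A $T$-morphism between smooth $T$-spaces is a local isomorphism at a point if its restriction to the fibers is. A morphism between spaces that are smooth of the same relative dimension over $\cM(\Z)$ is \'etale wherever it is injective on tangent vectors, that is, on $K[\eps]$-points with $\eps^2=0$.

A \emph{finite base change} at $t$ is a composite of morphisms $\{P=0\}\to T$ as in (B1), over a neighborhood of $t$. It is open and surjective. Morphisms descend along it, by (B1) and faithfully flat descent of functions. Every finite extension of $\kappa(t)$ is the residue field of a finite base change with a single point above $t$, which can be taken \'etale if the extension is separable. We keep the letters $T$ and $t$ after such a base change.

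\subsection{Quotients by finite groups}

The following proof adapts Cartan's argument \cite{Car}. The order of the group need not be invertible.

\begin{proposition}\label{prop:cartan}
Let $H$ be a finite group acting on a Hausdorff analytic space $X$. Then $H\backslash X$, endowed with the sheaf of invariant functions, is an analytic space.
\end{proposition}
\begin{proof}
We work near a point $x$. We may assume that $H$ fixes $x$ and that $X$ is a closed subspace of an open subset of $\A^n$. The map $y\mapsto(hy)_{h\in H}$ is an equivariant immersion $X\to(\A^n)^H$. Compose it with the finite morphism $(\A^n)^H\to\A^{n|H|}$ given by the elementary symmetric functions in each of the $n$ groups of coordinates. After shrinking $X$ to an $H$-stable neighborhood of $x$, we get a finite invariant morphism $p\colon X\to W$, with $W$ open in an affine space.

The algebra $\mathcal A=(p_*\cO_X)^H$ is the kernel of a map of coherent sheaves, so it is coherent. Locally, $\mathcal A=\cO_W[S_1,\dots,S_m]/J$, where $J$ is finitely generated and contains a monic polynomial in each $S_i$. Let $X_0\subset\A^m_W$ be defined by $J$. By (B1), $X_0$ is finite over $W$ with algebra $\mathcal A$, and the $S_i$ define a finite invariant morphism $X\to X_0$. For $w\in W$, we have
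\[\prod_{z\in X_0,\ z\mapsto w}\cO_z=\mathcal A_w=\prod_{Hy\subset p^{-1}(w)}\cO_y^{\,\mathrm{Stab}(y)}.\]
Both sides are products of local rings. Hence $H\backslash X\to X_0$ is bijective and induces isomorphisms on stalks. It is closed, so it is an isomorphism of ringed spaces. By (B1), invariant morphisms factor uniquely through $X_0$, so these local models glue.
\end{proof}

\section{Marked curves}\label{s:marked}

\subsection{Definitions}

By \emph{proper} we mean separated and topologically proper.

\begin{definition}
A \emph{stable curve} over $T$ is a proper morphism $X\to T$ whose fibers are analytifications of stable curves of genus $g$, which is smooth outside the nodes of the fibers, and which has the usual form at the nodes. That is, \'etale locally on $T$, the germ of $X$ at a node of $X_t$ is isomorphic to the germ of $\{\xi\xi'=q\}\subset\A^2_T$ at the origin, for some $q\in\m_t$. If the fibers have no nodes, we speak of a \emph{proper smooth curve of genus $g$}.
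\end{definition}

A stable curve is flat over $T$. Analytifications of algebraic stable curves are stable curves, by \cite[\S1]{DM} and (B2).

\begin{definition}
A \emph{marking} of $X$ is a principal $F_g$-bundle $Y$ on the topological space $X$ such that $Y_{\bar t}$ is connected for every geometric point $\bar t$ of $T$. We give $Y$ the analytic structure for which $Y\to X$ is a local isomorphism.
\end{definition}

Over a geometric point, a marking up to isomorphism is a surjection $\pi_1(X)\to F_g$ up to conjugation, and $\Out(F_g)$ acts freely on these. Since $X\to T$ is proper, a principal bundle with discrete group on a fiber $X_t$ extends above a neighborhood of $t$. So does a section of such a bundle.

\begin{lemma}\label{lem:torsors}
Let $\Pi$ be a group with trivial center. Let $Y_1,Y_2$ be $\Pi$-torsors on $X$, topological or finite \'etale, with geometrically connected fibers over $T$. If they are isomorphic over $X_{\bar t}$, then they are isomorphic above a neighborhood of $t$, in a unique way.
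\end{lemma}
\begin{proof}
The space $I$ of local isomorphisms is \'etale over $X$. The automorphism group of a connected torsor is the center of $\Pi$, so $I$ has at most one section over each geometric fiber. This gives uniqueness. The section over $X_{\bar t}$ is a geometric connected component of $I_t$. By uniqueness it is Galois invariant, so it comes from a section over $X_t$. Along this section, $I\to X$ is a local isomorphism by (B2). The section therefore extends to a neighborhood of $X_t$.
\end{proof}

\subsection{Over a valued field}\label{s:field}

Let $X$ be a stable curve over a complete algebraically closed non-archimedean field. It retracts by deformation onto its skeleton $\Sigma$, which is homeomorphic to the dual graph of the stable reduction, and the retraction map is canonical \cite[\S4.3]{Ber}. The first Betti number of $\Sigma$ is at most $g$. When it equals $g$, we say that $X$ is \emph{totally degenerate}. Thus $X$ has a marking if and only if it is totally degenerate, and a marking is then a universal covering.

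In that case, the vertices of $\Sigma$ have valence at least $3$, so its automorphisms act faithfully on $H^1(\Sigma,\Z)$. By Minkowski's lemma, they act faithfully on $H^1(\Sigma,\F_\ell)$ for every odd prime $\ell$. Moreover, an automorphism of $X$ acting trivially on $\Sigma$ fixes three points on each component of the normalized reduction. It is then trivial on the reduction, hence trivial by \cite[Theorem~1.11]{DM}.

Now let $X$ be a stable curve over a complete non-archimedean field $k$. Let $(X_v)_{v\in\cV}$ be the components of its normalization and $\cE$ its set of nodes. We say that $X$ is \emph{split} if the nodes and their branches are rational and each $X_v$ is of the form $\Gamma_v\backslash\Omega_v$, where $\Gamma_v\subset\PGL_2(k)$ is a Schottky group of rank $g_v\ge0$ with domain of discontinuity $\Omega_v$. Then $\Omega_v$ is the universal covering of $X_v$, and
\begin{equation}\label{eq:genus}
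\textstyle\sum_v g_v+|\cE|=g-1+|\cV|.
\end{equation}
A geometrically totally degenerate curve splits over a finite separable extension (\cite{Mum}, \cite{GvdP}, \cite[\S4.4]{Ber}).

Part (i) of the next lemma is essentially classical. Part (ii) is its infinitesimal version.

\begin{lemma}\label{lem:rigid}
Let $\Gamma$ be a Schottky group over a non-archimedean field, with domain of discontinuity $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every local isomorphism $w\colon\Omega\to\PP^1$ is the restriction of a M\"obius transformation.
\item Let $D$ be a vector field on $\Omega$ such that $\gamma_*D-D$ extends to $\PP^1$ for all $\gamma\in\Gamma$. Then $D$ extends to $\PP^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
After extending scalars, choose a Schottky figure whose discs do not contain $\infty$. By \cite[\S3]{PT}, the open discs $B_\gamma$ attached to the words $\gamma$ of length $n$ are disjoint and cover the limit set, and their radii $r_\gamma$ tend to $0$ as $n\to\infty$. The boundary points $\eta_\gamma$ of all these discs lie in finitely many $\Gamma$-orbits.

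Let $f$ be analytic on $\Omega-\{\infty\}$. Outside the discs of level $n$, it has a Mittag-Leffler decomposition $f=f_0+\sum f_\gamma$, where $f_0$ is entire and independent of $n$. We have $|f_\gamma(\eta_\gamma)|\le|(f-P)(\eta_\gamma)|$ for every polynomial $P$. Suppose that the numbers $|f_\gamma(\eta_\gamma)|$ are bounded by a constant $c$. Then $|f_\gamma(z)|\le c\,r_\gamma/\mathrm{dist}(z,B_\gamma)$, and letting $n\to\infty$ gives $f=f_0$.

(i) A locally injective continuous map between real trees is injective. We may assume that $w(\infty)=\infty$. Then $w$ is bounded away from $\infty$, so it is entire. It has a simple pole at $\infty$, so it is affine.

(ii) Write $D=f\partial_z$. At a point $\eta$ of radius $r$, the norm $|D|_\eta=|f(\eta)|/r$ is invariant under $\PGL_2$. Write $\eta_\gamma=\delta\eta_0$, with $\delta\in\Gamma$ and $\eta_0$ in a fixed finite set. By hypothesis, $\delta_*D=(f-P)\partial_z$ for a polynomial $P$. Hence $|(f-P)(\eta_\gamma)|=r_\gamma|D|_{\eta_0}$ is bounded, and $f$ is entire.
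\end{proof}

\begin{proposition}\label{prop:points}
Let $K$ be a complete algebraically closed valued field. The family $(\cC_g,\Omega_g)$ induces a bijection from $\cS_g(K)$ to the set of isomorphism classes of marked smooth curves over $K$.
\end{proposition}
\begin{proof}
In the non-archimedean case, this follows from the discussion above and Lemma~\ref{lem:rigid}(i). Let $K=\C$. By Zieschang's theorem \cite{Zie}, the kernel of any surjection $\pi_1(X)\to F_g$ is normally generated by $g$ disjoint simple loops with connected complement. By Koebe's retrosection theorem, the associated covering is the domain of discontinuity of a Schottky group, and its embedding in $\PP^1$ is unique up to a M\"obius transformation (see \cite{Bers}).
\end{proof}

\subsection{An auxiliary moduli scheme}\label{s:N}

We use a level structure in the style of \cite[\S5]{DM}. Fix an odd prime $\ell$ that does not divide the order of the automorphism group of any complex stable curve of genus $g$, and a prime $p\equiv1\bmod\ell$. Let $Q$ be the $g$-th power of the non-abelian group of order $p\ell$. Its center is trivial. If $a_i$ and $b_i$ have orders $\ell$ and $p$ in the $i$-th factor, then the elements $a_ib_{i+1}$, for $i\in\Z/g$, generate $Q$. This defines a surjection $F_g\to Q$ through which $F_g\to(\Z/\ell)^g$ factors. A marking $Y$ induces a $Q$-torsor $Y_Q$.

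Consider the stack over $\Z$ of stable curves of genus $g$ equipped with a $Q$-torsor with geometrically connected fibers. It is \'etale over $\Mb_g$, since \'etale torsors lift uniquely along nilpotent thickenings. It is also the open substack where the action is free in the stack of stable curves of genus $g'=|Q|(g-1)+1$ with an action of $Q$. The latter is finite over $\Mb_{g'}$, so our stack is separated and of finite type.

Let $N$ be its open substack of objects without automorphisms. This is a separated algebraic space, quasi-finite over the coarse moduli scheme of $\Mb_g$, hence a scheme \cite[II.6.16]{Knu}. By \cite{DM}, it is smooth of relative dimension $3g-3$ over $\Z$, and the singular curves form a relative normal crossings divisor. We denote by $C'\to C\to N^\an$ the analytification of the universal object.

\begin{lemma}\label{lem:N}
If $(X,Y)$ is a marked stable curve over $K$, then $(X,Y_Q)$ defines a point of $N(K)$.
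\end{lemma}
\begin{proof}
The torsor is algebraic by GAGA. Since $Q$ has trivial center, it is enough to show that an automorphism $\beta$ of $X$ is trivial if it fixes the image $\Lambda$ of $H^1(F_g,\F_\ell)$ in $H^1(X,\F_\ell)$ pointwise. For non-archimedean $K$, this was seen in Section~\ref{s:field}.

Let $K=\C$. Write $g=b+h$, where $b$ is the first Betti number of the dual graph. The space $H^1(X,\F_\ell)$ has dimension $b+2h$. The cup product, summed over the components, is an alternating form on it whose radical has dimension $b$. The subspace $\Lambda$ has dimension $g$ and is isotropic, since $H^2(F_g,\F_\ell)=0$. Thus $\Lambda^\perp=\Lambda$. It follows that $\beta-1$ takes values in $\Lambda$, so $(\beta-1)^2=0$. As $\beta$ has order prime to $\ell$, it acts trivially on $H^1(X,\F_\ell)$. It then acts trivially on $H^1(X,\Z)$, hence on $\mathrm{Pic}^0(X)$, and $\beta=1$ by \cite[Theorem~1.13]{DM}.
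\end{proof}

\section{Uniformization near a non-archimedean fiber}\label{s:unif}

In this section, $X\to T$ is a stable curve. Unless otherwise stated, $t\in T$ is a non-archimedean point whose geometric fiber is totally degenerate. We set $k=\cH(t)$. After an \'etale base change, we assume that $X_t$ is split and that $X$ has the form $\{\xi\xi'=q\}$ near each node of $X_t$.

\subsection{Cutting the fiber}

\begin{lemma}\label{lem:charts}
Every smooth point $x$ of $X_t$ has a neighborhood in $X$ that is $T$-isomorphic to an open subset of $\PP^1_T$.
\end{lemma}
\begin{proof}
Since $X_t$ is split, there is a function $\zeta$ on $X_t$ that identifies a neighborhood $V$ of $x$ with an affinoid domain of $\A^1_k$. As $\kappa(t)$ is dense in $k$, the definition of analytic functions shows that, for $V$ small enough, $\zeta$ is a uniform limit on $V$ of functions $z$ defined near $V$ in $X$. If $z$ is close enough to $\zeta$, Taylor's formula shows that the substitution $\zeta\mapsto z$ is an endomorphism of $\cO(V)$ close to the identity, hence an automorphism. So $z$ is a local isomorphism at $x$ on the fiber, and (B2) applies.
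\end{proof}

\begin{lemma}\label{lem:pieces}
After a finite base change, $X_t$ is a union of finitely many compact \emph{pieces} that meet only at finitely many points, the \emph{cuts}. Each cut lies on exactly two pieces. Each piece $V$ has a neighborhood in $X$ with an open immersion over $T$ of one of the following kinds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \emph{(Sphere.)} A map $z$ to $\PP^1_T$ such that $V=\{|z-a_h|\ge r_h\text{ for all }h\}$, where $a_h\in\cO_t$ and $|(a_h-a_j)(t)|>\max(r_h,r_j)$ for $h\ne j$. We set $x_h=z-a_h$.
\item \emph{(Neck.)} A map $(\xi_h,\xi_j)$ to $\{\xi_h\xi_j=q\}$ such that $V=\{|\xi_h|\le r_h^{-1},\ |\xi_j|\le r_j^{-1}\}$, where $q\in\cO_t$ and $|q(t)|\,r_hr_j<1$. We set $x_h=1/\xi_h$ and $x_j=1/\xi_j$.
\end{enumerate}
Here $r_h\notin\sqrt{|k^\times|}$, and the cuts on $V$ are the points $\{|x_h|=r_h\}$.
\end{lemma}

Each cut thus carries two indices $h$ and $h'$, one for each adjacent piece. We call them its \emph{sides}.

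\begin{proof}
The group $|k^\times|$ is countable, since $k$ has a countable dense subfield. Hence every smooth point of $X_t$ has a basis of connected open neighborhoods whose boundaries are finite sets of points of type~3.

Choose small disjoint necks around the nodes, with radii outside $\sqrt{|k^\times|}$. Cover the complement of their interiors by finitely many neighborhoods as above, with closures in charts given by Lemma~\ref{lem:charts}. Take as cuts the boundary points of the necks and those boundary points of the neighborhoods that lie outside the necks. The closure of each component of the complement of the cuts lies in a chart. A point of type~3 has two branches and a chart contains no loop, so each cut lies on two pieces.

An algebraic closure $\bar\kappa$ of $\kappa(t)$ is dense in the completed algebraic closure of $k$. After a finite base change, and after replacing the cuts by their preimages, all cuts therefore have centers in $\kappa(t)$ in the chosen charts. A piece without a node is then the complement in $\PP^1_k$ of finitely many open discs with disjoint closures. If there are two discs, it is an annulus, hence a neck with $q=1$. Otherwise it contains an open disc, hence a $\bar\kappa$-point. After another finite base change, we send this point to $\infty$ by an element of $\PGL_2(\cO_t)$.
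\end{proof}

\begin{lemma}\label{lem:monodromy}
Assume that $t$ is archimedean or that $X_{\bar t}$ is totally degenerate.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A marking of $X_t$ extends to a marking above a neighborhood of $t$.
\item Let $Y_1,Y_2$ be markings of $X$. There is a neighborhood $U$ of $t$ such that, for every $\tau\in\Out(F_g)$, if $\tau Y_1\simeq Y_2$ on some geometric fiber above $U$, then $\tau Y_1\simeq Y_2$ on $X_{\bar t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be a principal bundle on $X$ with discrete group $\Pi$. We claim that, for $s$ near $t$, the monodromy group of $Y_{\bar s}$ contains a conjugate of that of $Y_{\bar t}$. This gives (i). It also gives (ii), for $\Pi=F_g\times F_g$. Indeed, $\tau Y_1\simeq Y_2$ on a geometric fiber exactly when the monodromy group lies in the graph of an automorphism representing $\tau$.

Finite base changes are open, so we may perform one. Let $t$ be non-archimedean. The pieces are simply connected, so $Y$ has a section near each of them. Near a cut, the two sections differ by a constant element of $\Pi$. The monodromy group of $Y_{\bar t}$ consists of the products of these elements along the based loops of the adjacency graph.

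For $\lambda>1$ close to $1$ and $s$ close to $t$, consider in each chart the set $\{|x_h|>r_h/\lambda\text{ for all }h\}$ above $\bar s$. It lies in the domain of the chosen section. It is connected, being an annulus, two discs joined at a node, or the complement of disjoint closed discs (see \cite[\S2.4]{PT}). Two adjacent such sets meet near the corresponding cut. Hence the same products occur in the monodromy of $Y_{\bar s}$.

If $\cH(t)=\C$, cover loops generating $\pi_1(X_t)$ by chains of relative discs and necks on which $Y$ is trivial, and argue in the same way.
\end{proof}

\subsection{Straightening the transition maps}

\begin{proposition}\label{prop:straight}
In the situation of Lemma~\ref{lem:pieces}, there are new maps $\hat z$ and $(\hat\xi_h,\hat\xi_j)$, with the same targets as the old ones, which are local isomorphisms at all points of their pieces, and such that the two new coordinates at each cut differ by an element of $\PGL_2(\cO_t)$.
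\end{proposition}
\begin{proof}
\emph{Step 1: the transition maps.} Let $\eta$ be a cut with sides $h,h'$. The field $\cH(\eta)$ consists of the Laurent series in $x_h$ that converge at radius $r_h$, and each non-zero series has a single dominant term. The dominant term of $x_{h'}$ has degree $\pm1$, because $r_h$ and $r_{h'}$ both generate $|\cH(\eta)^\times|/|k^\times|\simeq\Z$. Its degree is $-1$, because $|x_h|$ and $|x_{h'}|$ increase in opposite directions. Therefore, near $\eta$ in $X$,
\begin{equation}\label{eq:transition}
x_hx_{h'}=c_\eta(1+\theta_\eta),\qquad c_\eta\in\cO_t^\times,\quad|\theta_\eta(\eta)|<1.
\end{equation}

Embed $T$ as a closed subspace of an open subset $U$ of $\A^{n,\an}_\Z$. Lift the elements $a_h$, $q$ and $c_\eta$ to $U$. For each cut, choose a side $h$, view $\theta_\eta$ as a germ on $\A^1_T$ by means of $x_h$, and lift it to $\A^1_U$. Formula \eqref{eq:transition} then defines a germ $x_{h'}$ on $\A^1_U$, which is a local isomorphism by (B2). Until Step~6 we work over $U$, where functions are determined by their values.

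\smallskip\emph{Step 2: choice of constants.} Let $A_\eta\subset\A^1_U$ be a neighborhood of $\eta$ on which $x_h$ and $x_{h'}$ are open immersions and $\sup|\theta_\eta|<1$. For $\lambda>1$, set $\sigma_h=\log_\lambda(|x_h|/r_h)$. Choose $\lambda$ close to $1$ and shrink $U$ so that, above all of $U$:
\begin{itemize}
\item $|\theta_\eta|\le\lambda^{-2}$ on $A_\eta$, and the image of $A_\eta$ by $x_h$ contains $\{|\sigma_h|\le3\}$, for both sides $h$;
\item $|a_h-a_j|\ge\lambda^5\max(r_h,r_j)$ for each sphere, and $|q|\,r_hr_j\le\lambda^{-5}$ for each neck.
\end{itemize}
Next, let $\mu\in(1,\lambda^{1/8})$. Shrinking $U$ again, we have $|2|\le\mu$ on $U$. By \cite[Lemma~2.4.1]{PT}, we then have $|a+b|\le\mu\max(|a|,|b|)$ in every field above $U$. In particular, $\mu^{-1}\le|1+\theta_\eta|\le\mu$. Since $|c_\eta(t)|=r_hr_{h'}$, we may also assume that
\begin{equation}\label{eq:sigma}
|\sigma_h+\sigma_{h'}|<1/4\quad\text{on }A_\eta.
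\end{equation}
We write $a\lesssim b$ if $a\le\mu^Mb$ for an integer $M$ that depends only on the number of cuts.

Let $\Delta_h\subset\PP^1_U$ be the relative disc $\{\sigma_h>-2\}$, which contains $x_h=\infty$. For a bounded function $f$ on the annulus $\Lambda_h=\{-2<\sigma_h<0\}$, let $[f]_h$ be the sum of the terms of negative degree in its Laurent series in $x_h$. By (B3), it is analytic on $\Delta_h$. Moreover,
\begin{equation}\label{eq:proj}
\sup_{\Delta_h}|[f]_h|\le\mu^2\sup_{\Lambda_h}|f|.
\end{equation}
This is clear on non-archimedean fibers. On a fiber with absolute value $|\cdot|_\infty^{\,\epsilon}$, the annulus has Euclidean radii $r<R$ with $R\ge4r$, because $2^\epsilon\le\lambda$. If $|f|_\infty\le1$, Cauchy's estimates bound $f-[f]_h$ by $2$ up to radius $R/2$. The maximum principle then bounds $[f]_h$ by $3$, and $3^\epsilon\le\mu^2$.

\smallskip\emph{Step 3: the unknowns.} Let $\mathcal B$ be the set of families $u=(u_h)$ of analytic functions $u_h$ on $\Delta_h$ that vanish at $\infty$ and satisfy $\|u\|:=\max_h\sup|u_h|\le\lambda^{-1}$. It is a complete metric space by (B3). The Schwarz lemma gives
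\begin{equation}\label{eq:schwarz}
|u_h|\le\lambda^{-\sigma_h-2}\|u\|,
\end{equation}
and the same holds for differences of elements of $\mathcal B$. We define functions $M_h=1+u_h+R_h$ on $\{-2<\sigma_h<3\}$ as follows.

For a sphere, set $\psi_j=x_ju_j$, viewed as a function of $z$, and
\[R_h=\sum_{j\ne h}\frac{\psi_j(z)-\psi_j(a_h)}{z-a_h},\]
where $j$ runs through the other indices of that sphere. By \eqref{eq:schwarz}, $|\psi_j|\le\lambda^{-2}r_j\|u\|$ on $\Delta_j$. The disc $\{|z-a_h|<\lambda^4\max(r_h,r_j)\}$ lies in $\Delta_j$. The Schwarz lemma on this disc gives $|R_h|\lesssim\lambda^{-6}\|u\|$, and $R_h$ is additive in $u$.

For a neck with indices $h,j$, set
\[M_h=\frac{1+u_h}{1+u_j},\qquad\text{so that}\qquad R_h=-\frac{(1+u_h)u_j}{1+u_j}.\]
Here $u_j$ is evaluated at $1/x_j=qx_h$. At this point $\sigma_j>2$, so $|u_j|\le\lambda^{-4}\|u\|$.

In both cases, the map $u\mapsto R_h$ vanishes at $0$ and is Lipschitz with constant $\lesssim\lambda^{-1}$.

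\smallskip\emph{Step 4: a fixed point.} For a cut $\eta$ with sides $h,h'$, set
\[E_\eta=(1+\theta_\eta)M_hM_{h'}\qquad\text{on }\{\sigma_h>-2,\ \sigma_{h'}>-2\}\subset A_\eta.\]
By \eqref{eq:sigma}, this is well defined, and its domain contains the annuli $\{-2<\sigma_h<7/4\}$ and $\{-2<\sigma_{h'}<7/4\}$. For both sides, define
\[\Phi(u)_h=u_h-[E_\eta]_h=-[E_\eta-1-u_h]_h.\]
The function $E_\eta-1-u_h$ is the sum of $\theta_\eta+R_h+u_{h'}+R_{h'}$ and of the products of at least two of the three functions $\theta_\eta$, $u_h+R_h$ and $u_{h'}+R_{h'}$. Each of these three has size $\lesssim\lambda^{-1}$ and Lipschitz constant $\lesssim1$ in $u$. On $\Lambda_h$ we have $\sigma_{h'}>-1$, so $u\mapsto u_{h'}$ has Lipschitz constant at most $\lambda^{-1}$ there, by \eqref{eq:schwarz}. Using \eqref{eq:proj}, we get
\[\|\Phi(u)-\Phi(\tilde u)\|\lesssim\lambda^{-1}\|u-\tilde u\|\qquad\text{and}\qquad\|\Phi(u)\|\lesssim\lambda^{-2}.\]
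For $\mu$ close enough to $1$, the map $\Phi$ is therefore a contraction of $\mathcal B$. Let $u$ be its fixed point. Then $[E_\eta]_h=[E_\eta]_{h'}=0$ for every cut.

\smallskip\emph{Step 5: $E_\eta$ is a function on the base.} By Step~4, $E_\eta$ is both a power series in $x_h$ and a power series in $x_{h'}$. Let $d_\eta\in\cO(U)$ be the constant term of the first one. On a given fiber, let $m$ and $m'$ be the maxima of $|E_\eta-d_\eta|$ on the circles $\{\sigma_h=0\}$ and $\{\sigma_{h'}=1\}$. On the first circle $\sigma_{h'}<1$, so $m\le m'$ by the maximum principle in $x_{h'}$. On the second one $\sigma_h<-3/4$, so $m'\le\lambda^{-3/4}m$ by the Schwarz lemma in $x_h$. Hence $m=0$ and $E_\eta=d_\eta$. Since $|E_\eta-1|<1$ at $\eta$, the germ $d_\eta$ is a unit at $t$.

\smallskip\emph{Step 6: the new coordinates.} Restrict everything to $T$. On a sphere and on a neck respectively, set
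\[\hat z=z+\sum_j\psi_j,\qquad\qquad\hat\xi_h=\xi_h\,\frac{1+u_j}{1+u_h},\quad\hat\xi_j=\xi_j\,\frac{1+u_h}{1+u_j}.\]
On a neck, $u_h$ is a power series in $\xi_h$, so these functions are defined at a node too, and $\hat\xi_h\hat\xi_j=q$. The function $x_hM_h$ is a translate of $\hat z$ by an element of $\cO_t$ in the first case, and equals $1/\hat\xi_h$ in the second. At each cut, \eqref{eq:transition} and Step~5 give
\[(x_hM_h)(x_{h'}M_{h'})=c_\eta d_\eta\in\cO_t^\times.\]
So the two new coordinates differ by an element of $\PGL_2(\cO_t)$.

It remains to see that the new maps are local isomorphisms. At smooth points, we may check this on the fiber above $t$. Let $z_1\ne z_2$ be finite geometric points of $\Delta_j$. Then $|\psi_j(z_1)-\psi_j(z_2)|\le\lambda^{-1}|z_1-z_2|$. This follows from $|\psi_j|\le\lambda^{-3}r_j$ if $|z_1-z_2|\ge\lambda^{-2}r_j$, and from the Schwarz lemma otherwise. Hence $\hat z$ is isometric on finite geometric points, and it has a simple pole at $\infty$. It is thus \'etale and injective on geometric points, so it is an open immersion. Likewise, $\hat\xi_h=\xi_h(1+f)$ with $|f|\le\lambda^{-1}$ is an isometry of an annulus or of a disc centered at $0$. Finally, at a node, the formulas for $(\hat\xi_h,\hat\xi_j)$ define a local automorphism of $\A^2_T$ at the origin, by (B2), which preserves the function $\xi_h\xi_j-q$.
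\end{proof}

\subsection{Existence and uniqueness of uniformizations}

Let $\pi\colon\bigsqcup_v\Omega_v\to X_t$ be the natural map.

\begin{definition}
A \emph{uniformization} of $X$ at $t$ assigns to each $\omega\in\bigsqcup_v\Omega_v$ a germ $w_\omega$ at $\pi(\omega)$ of a $T$-morphism $X\to\PP^1_T$. Locally in $\omega$, these germs must come from a single morphism. We further require the following.
\begin{enumerate}[label=(\alph*)]
\item If $\pi(\omega)$ is not a node, then $w_\omega$ is a local isomorphism.
\item If $\omega$ and $\omega'$ lie above the two branches of a node, then $(w_\omega,w_{\omega'})$ identifies the germ of $X$ with a germ of a divisor of bidegree $(1,1)$ in $(\PP^1\times\PP^1)_T$, given by a point of $\PP^3(\cO_t)$.
\item There are homomorphisms $\rho_v\colon\Gamma_v\to\PGL_2(\cO_t)$ with $w_{\gamma\omega}=\rho_v(\gamma)\circ w_\omega$ for $\gamma\in\Gamma_v$ and $\omega\in\Omega_v$.
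\end{enumerate}
\end{definition}

The divisors and the homomorphisms $\rho_v$ are determined by $w$, and by flatness this remains true modulo any power of $\m_t$. Above $t$, the divisor in (b) is the union of two rulings, and $w_\omega$ is constant on the branch of $\omega'$. So $w$ restricts to a local isomorphism $\Omega_v\to\PP^1_k$, which is a M\"obius transformation by Lemma~\ref{lem:rigid}(i). Set $G=\PGL_2^{\cV}$. The group $G(\cO_t)$ acts freely on uniformizations.

\begin{theorem}\label{thm:unif}
After an \'etale base change, $X$ has a uniformization at $t$, and it is unique up to the action of $G(\cO_t)$.
\end{theorem}
\begin{proof}
A chart around a point of type~2 contains infinitely many points that are separable over $\kappa(t)$. After an \'etale base change, we may thus choose, for each $v$, three sections of $X\to T$ through distinct smooth points of that component, and lifts of these points to $\Omega_v$. We say that $w$ is \emph{normalized} if it sends them to $0$, $1$ and $\infty$. Each orbit of $G(\cO_t)$ contains exactly one normalized uniformization.

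\smallskip\emph{Uniqueness.} Let $w$ and $\tilde w$ be normalized, and write $\m=\m_t$. They agree on $X_t$ by the remarks above, hence modulo $\m$ by (B2). Suppose that they agree modulo $\m^n$, with $n\ge1$. By flatness,
\[\m^n\cO_X/\m^{n+1}\cO_X=(\m^n/\m^{n+1})\otimes_{\kappa(t)}\cO_X/\m\cO_X.\]
Fix a linear form $L$ on $\m^n/\m^{n+1}$. Applying it to $\tilde w_\omega-w_\omega$ gives a germ $D_\omega$ of a section of $w_\omega^*T_{\PP^1}$ on $X_t$. By (B2), agreement modulo $\m^{n+1}$ will follow if these germs vanish for all $L$.

Restricting $D_\omega$ to the branch of $\omega$ gives a vector field $D$ on $\Omega_v$. By (c), $\gamma_*D-D$ extends to $\PP^1$ for all $\gamma\in\Gamma_v$. By Lemma~\ref{lem:rigid}(ii), so does $D$. It vanishes at three points, so $D=0$.

We must still treat the other branch at a node. Let $\omega,\omega'$ be as in (b). After applying the same M\"obius transformations to $w$ and $\tilde w$, the functions $\xi=w_\omega$ and $\xi'=w_{\omega'}$ satisfy $\xi\xi'=q$, while
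\[(\tilde w_\omega-b)(\tilde w_{\omega'}-b')=\tilde q,\qquad\text{with } b,\ b',\ \tilde q-q\in\m^n.\]
Hence $(D_\omega-L(b))\xi'+(D_{\omega'}-L(b'))\xi$ is constant on $X_t$ near the node, and it is zero at the node. On the branch $\xi=0$, this shows that $D_\omega$ is constant. It vanishes at the node, so it is zero.

Thus $w$ and $\tilde w$ agree modulo all powers of $\m$, and $w=\tilde w$ by Krull's intersection theorem.

\smallskip\emph{Existence.} Make a finite base change $T'\to T$ as in Lemma~\ref{lem:pieces}, with a single point $t'$ above $t$. Consider the germs of the new coordinates of Proposition~\ref{prop:straight}, composed with all elements of $\PGL_2(\cO_{t'})$. On a branch of a node, we use the coordinate $\hat\xi_h$ that is not constant on it. These germs form a $\PGL_2(\cO_{t'})$-torsor on each component of the normalization. It has a section over the universal covering, and these sections form a uniformization $w$ over $T'$, which we normalize.

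By uniqueness, the two pull-backs of $w$ to $T'\times_TT'$ agree at every point above $t$. So the germs $w_\omega$ descend to $T$, together with the divisors and the $\rho_v$. The inverses of the isomorphisms in (a) and (b) descend as well.
\end{proof}

\subsection{Holonomy}

Choose a basis of each $\Gamma_v$ and, for each node $e$, points $\omega_e,\omega'_e$ above its two branches. The \emph{holonomy} of a uniformization $w$ is the point
\[\hol(w)\in P(\cO_t),\qquad P=\PGL_2^{\,\sum_vg_v}\times(\PP^3)^{\cE},\]
formed by the images of the bases under the $\rho_v$ and by the divisors attached to the pairs $(\omega_e,\omega'_e)$. The group $G$ acts on $P$ and $\hol$ is equivariant. By \eqref{eq:genus}, the relative dimensions over $\Z$ satisfy
\begin{equation}\label{eq:dim}
\dim P=3g-3+\dim G.
\end{equation}

\begin{lemma}\label{lem:hol}
Let $(X,w)$ and $(\tilde X,\tilde w)$ be stable curves over $T$ with uniformizations at $t$. Suppose that the dual graphs of their fibers are identified, compatibly with the ranks $g_v$, and that $\hol(w)=\hol(\tilde w)$. Then, above a neighborhood of $t$, there is a unique isomorphism $X\simeq\tilde X$ that respects all the choices and carries $w$ to $\tilde w$. The same holds over $K$ and over $K[\eps]$.
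\end{lemma}
\begin{proof}
On the fiber, $w$ identifies $\Omega_v$ with the domain of discontinuity of $\rho_v(\Gamma_v)(t)$. It sends $(\omega_e,\omega'_e)$ to the singular point of the divisor attached to $e$. The same is true of $\tilde w$, so $X_t$ and $\tilde X_t$ are identified. By (a) and (b), the formula $\tilde w^{-1}\circ w$ defines a germ of isomorphism at each point of $X_t$. By (c), it does not depend on the lift of the point. These germs glue to a local isomorphism near the compact set $X_t$, bijective on $X_t$. By properness, it is an isomorphism above a neighborhood of $t$.
\end{proof}

\section{The extended Schottky space over $\Z$}\label{s:moduli}

\subsection{Comparison with algebraic families}

Recall the family $C'\to C\to N^\an$ of Section~\ref{s:N}.

\begin{proposition}\label{prop:versal}
Let $X\to T$ be a stable curve and let $\bar t$ be a geometric point of $T$ with values in $K$. Assume that $K$ is archimedean or that $X_{\bar t}$ is totally degenerate. Let $\bar y\in N(K)$ and let $j\colon X_{\bar t}\simeq C_{\bar y}$. On an \'etale neighborhood of $\bar t$, the pair $(\bar y,j)$ extends to a morphism $\varphi$ to $N^\an$ and an isomorphism $\psi\colon X\simeq\varphi^*C$. Any two extensions agree on a smaller \'etale neighborhood.
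\end{proposition}
\begin{proof}
Suppose that $K=\C$. After adjoining $\sqrt{-1}$, fact (B4) reduces the statement to complex analytic spaces. As $N$ is \'etale over $\Mb_g$, it is then the universal property of the Kuranishi family of a stable curve \cite[Chapter~XI]{ACG}.

Suppose that $K$ is non-archimedean. By Theorem~\ref{thm:unif}, there is an \'etale neighborhood $(Z,\bar z)$ of $\bar y$ on which $C$ has a uniformization $w_Z$. Consider
\[\Psi\colon Z\times G^\an\longrightarrow P^\an,\qquad(z,\alpha)\longmapsto\alpha\cdot\hol(w_Z)(z).\]
We claim that $\Psi$ is \'etale at $(\bar z,\bar\alpha)$ for every $\bar\alpha\in G(K)$. By \eqref{eq:dim}, it is enough to consider a tangent vector $(z_\eps,\alpha_\eps)$ killed by $\Psi$ and to show that it is zero. By Lemma~\ref{lem:hol}, $(C_{z_\eps},\alpha_\eps w_Z)$ is isomorphic to the constant deformation of $(C_{\bar z},\bar\alpha w_Z)$. By GAGA, the deformation $C_{z_\eps}$ is algebraically trivial, so $z_\eps$ is constant. The isomorphism is now an infinitesimal automorphism of a stable curve, hence the identity. So $\alpha_\eps$ is constant too, which proves the claim.

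After an \'etale base change, $X$ has a uniformization $w$. Lift $j$ to the coverings $\Omega_v$, and use it to transport the choices that define the holonomy. Above $\bar t$, we have $w=\bar\alpha\cdot j^*w_Z$ for a unique $\bar\alpha\in G(K)$. Thus $\hol(w)(\bar t)=\Psi(\bar z,\bar\alpha)$. By the claim, $\hol(w)$ lifts uniquely, on an \'etale neighborhood of $\bar t$, to a morphism $(\varphi,\alpha)$ to $Z\times G^\an$ through $(\bar z,\bar\alpha)$. Then $(X,w)$ and $(\varphi^*C,\alpha\cdot\varphi^*w_Z)$ have the same holonomy. Lemma~\ref{lem:hol} provides $\psi$, and shows that it extends $j$.

Conversely, let $(\varphi,\psi)$ be any extension, and lift $\varphi$ to $Z$ through $\bar z$. By Theorem~\ref{thm:unif}, we have $w=\alpha\cdot\psi^*\varphi^*w_Z$ for some $\alpha$ with $\alpha(\bar t)=\bar\alpha$. So $(\varphi,\alpha)$ is the lift above, and $\psi$ is the isomorphism of Lemma~\ref{lem:hol}.
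\end{proof}

\begin{corollary}\label{cor:classify}
Let $(X,Y)$ be a marked stable curve over $T$. There exist a unique morphism $\varphi\colon T\to N^\an$ and a unique isomorphism $(X,Y_Q)\simeq\varphi^*(C,C')$. In particular, $(X,Y)$ has no non-trivial automorphism.
\end{corollary}
\begin{proof}
Over a geometric point, this is Lemma~\ref{lem:N} together with GAGA. The non-archimedean fibers of $X$ are totally degenerate, since they are marked. Proposition~\ref{prop:versal} and Lemma~\ref{lem:torsors} therefore give existence and uniqueness \'etale locally on $T$. By uniqueness, the local solutions descend and glue. An automorphism of $(X,Y)$ is then trivial on $X$, and on $Y$ by Lemma~\ref{lem:torsors}.
\end{proof}

\subsection{Construction of $\Sb_g$}

Let $\cF(T)$ be the set of isomorphism classes of marked stable curves over $T$. By Corollary~\ref{cor:classify}, $\cF$ is a sheaf for open coverings and it has a natural map to $N^\an$.

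\begin{theorem}\label{thm:extended}
The functor $\cF$ is represented by an analytic space $\Sb_g$, and $\Sb_g\to N^\an$ is \'etale. In particular, $\Sb_g$ is smooth of relative dimension $3g-3$ over $\Z$, its universal curve is projective, and the singular curves form a relative normal crossings divisor.
\end{theorem}
\begin{proof}
Call \emph{model} a Hausdorff space $W$, \'etale over $N^\an$, with a marking $Y_W$ of $C_W$ that induces $C'_W$, such that $W\to\cF$ is injective on geometric points.

Let $W$ be a model and let $(X,Y)\in\cF(T)$. Then $T\times_\cF W$ is the locus in $T\times_{N^\an}W$ where $Y$ and $Y_W$ are isomorphic, which is open by Lemma~\ref{lem:torsors}. Its projection to $T$ is \'etale and injective on geometric points, hence an open immersion. So the models are open subfunctors of $\cF$. It remains to show that every marked stable curve over a field $K$ occurs in a model, since the models then glue to a space that represents $\cF$.

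Such a curve is a fiber $C_{\bar y}$ with a marking $Y$ that induces $C'_{\bar y}$. Let $y\in N^\an$ be the image of $\bar y$. If $Y$ descends to $C_y$, then Lemmas~\ref{lem:monodromy}(i) and~\ref{lem:torsors} make a neighborhood of $y$ into a model. This settles the case $\cH(y)=\C$.

Let $y$ be non-archimedean. The absolute Galois group of $\cH(y)$ acts on the skeleton $\Sigma$ of $C_{\bar y}$. It fixes the basis of $H^1(\Sigma,\F_\ell)$ defined by $Y$, since these classes come from quotients of $C'_y$. By Section~\ref{s:field}, it acts trivially on $\Sigma$. So the retraction $C_{\bar y}\to\Sigma$ factors through $C_y$. As $Y$ is pulled back from $\Sigma$, it descends.

Let $\cH(y)=\R$. Suppose first that $Y$ is isomorphic to its conjugate. Then complex conjugation lifts to a map $\iota$ of $Y$ that commutes with $F_g$, and $\iota^2=1$ because $Y$ has no automorphisms. If $\iota(x)=\gamma x$, then $\gamma^2=1$, so $\gamma=1$. Hence $Y/\iota$ is a principal bundle on $C_y$, and $Y$ descends.

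Suppose finally that $Y$ is not isomorphic to its conjugate. Let $W$ be obtained from a neighborhood of $y$ by adjoining $\sqrt{-1}$, and extend $Y$ to a marking $Y_W$ as before. By Lemma~\ref{lem:monodromy}(ii), after shrinking $W$, the marking $Y_W$ is not isomorphic to its conjugate on any geometric fiber. Two distinct geometric points of $W$ with the same image in $N^\an$ are conjugate, and the objects of $N$ have no automorphisms. These two points therefore define non-isomorphic marked curves, and $W$ is a model.
\end{proof}

\subsection{Universality of the Mumford curve $\cC_g$}

By \cite[\S6.1]{PT}, the pair $(\cC_g,\Omega_g)$ is a marked proper smooth curve over $\cS_g$. It defines a morphism $c\colon\cS_g\to\Sb_g$.

\begin{theorem}\label{thm:fine}
The morphism $c$ is an isomorphism onto the open subspace of smooth curves. Hence $(\cS_g,\cC_g,\Omega_g)$ represents the functor of marked proper smooth curves of genus $g$.
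\end{theorem}
\begin{proof}
By Proposition~\ref{prop:points}, $c$ is a bijection on geometric points onto this subspace. It is enough to show that it is \'etale, that is, injective on tangent vectors.

Over $\C$, it is an injective holomorphic map between manifolds of the same dimension, so its differential is injective.

Let $K$ be non-archimedean, and let $x_\eps$ be a tangent vector at $\bar x\in\cS_g(K)$ killed by $c$. There is then an equivariant isomorphism from the constant deformation of $\Omega_{\bar x}$ to $\Omega_{x_\eps}$, equal to the identity modulo $\eps$. Both are open subspaces of $\PP^1_{K[\eps]}$, so this isomorphism has the form $\mathrm{id}+\eps D$ for a vector field $D$ on $\Omega_{\bar x}$. By equivariance, $\gamma_*D-D$ extends to $\PP^1$ for all $\gamma$. By Lemma~\ref{lem:rigid}(ii), the isomorphism is an element of $\PGL_2(K[\eps])$. It conjugates the generators at $\bar x$ to those at $x_\eps$.

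A loxodromic matrix has distinct eigenvalues, so the fixed points and the multiplier of any lift of it to $K[\eps]$ are well defined. By the normalization used to define $\cS_g$, the conjugating element fixes $0$, $1$ and $\infty$, so it is trivial. The coordinates of $\cS_g$ are fixed points and multipliers of the generators, hence $x_\eps$ is constant.
\end{proof}

Together with the absence of automorphisms (Corollary~\ref{cor:classify}), this proves Theorem~\ref{i:fine}.

\begin{corollary}\label{cor:spread}
Let $X\to T$ be a proper smooth curve of genus $g$. Suppose that $X_t=\Gamma\backslash\Omega$ for a Schottky group $\Gamma\subset\PGL_2(\cH(t))$. Then, above a neighborhood $U$ of $t$, the curve $X$ is projective and is the quotient of an open subset of $\PP^1_U$ by a subgroup of $\PGL_2(\cO(U))$ that specializes to a conjugate of $\Gamma$.
\end{corollary}
\begin{proof}
A basis of $\Gamma$ makes $\Omega$ into a marking of $X_t$. Extend it by Lemma~\ref{lem:monodromy}(i), and apply Theorems~\ref{thm:extended} and~\ref{thm:fine}.
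\end{proof}

\section{Outer automorphisms and the quotient space}\label{s:out}

\subsection{Properness of the action}

The group $\Out(F_g)$ acts on $\cF$, hence on $\Sb_g$ by analytic automorphisms. On $\cS_g$, it changes the basis of a Schottky group, so it is the action of \cite[\S5.1]{PT}.

\begin{theorem}\label{thm:proper}
The space $\Sb_g$ is Hausdorff, and $\Out(F_g)$ acts properly on it.
\end{theorem}
\begin{proof}
For $i=1,2$, let $B_i$ be a compact subset of a model $(W_i,Y_i)$. For $\tau\in\Out(F_g)$, set
\[Z_\tau=\{(x_1,x_2)\in B_1\times B_2:\tau x_1=x_2\}.\]
We show that each $Z_\tau$ is compact and that only finitely many are non-empty. The first assertion for $\tau=1$ implies that $\Sb_g$ is Hausdorff, and the second one then gives properness.

The scheme of isomorphisms between the two universal curves over $N\times N$ is finite over $N\times N$ by \cite[Theorem~1.11]{DM}. Let $I$ be the pull-back of its analytification to $W_1\times_{\cM(\Z)}W_2$. The map from this fiber product to the topological product is proper, as one sees on affine spaces. So the preimage $I_B\subset I$ of $B_1\times B_2$ is compact.

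Over $I$, we have a single curve with two markings $Y_1$ and $Y_2$. Let $I_\tau$ be the set of points where $\tau Y_1\simeq Y_2$ on the geometric fiber. Isomorphisms between geometric fibers are algebraic by GAGA, so $Z_\tau$ is the image of $I_\tau\cap I_B$.

The sets $I_\tau$ are pairwise disjoint, because $\Out(F_g)$ acts freely on the markings of a given curve. By Lemma~\ref{lem:monodromy}(ii), every point of $I$ has a neighborhood that meets $I_\tau$ only if the point itself lies in $I_\tau$. Hence the $I_\tau$ are closed and form a locally finite family. Both assertions follow from the compactness of $I_B$.
\end{proof}

\subsection{The quotient}

\begin{corollary}\label{cor:quotient}
The spaces $\Out(F_g)\backslash\Sb_g$ and $\Out(F_g)\backslash\cS_g$, endowed with the sheaves of invariant functions, are normal Hausdorff analytic spaces over $\Z$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:proper}, the quotients are Hausdorff and the stabilizer $H$ of any point $x$ is finite. Moreover, $x$ has an $H$-stable open neighborhood $U$ that is disjoint from $\tau U$ for all $\tau\notin H$. The quotient is thus locally $H\backslash U$, which is analytic by Proposition~\ref{prop:cartan}. The local rings of $\Sb_g$ are regular, since $\Sb_g$ is locally \'etale over an affine space. Their rings of invariants under finite groups are normal.
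\end{proof}

This completes the proofs of Theorems~\ref{i:ext} and~\ref{i:out}.

\end{document}
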